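# Maximal function characterization of Hardy spaces for sectorial operators, in any number of parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song and Yan characterized the Hardy space of a nonnegative self-adjoint operator with Gaussian heat kernel bounds by maximal functions. We show that neither self-adjointness nor pointwise kernel bounds are needed: a bounded $H^\infty$ calculus and Davies–Gaffney estimates suffice. Our main result is the corresponding theorem on a product of any number of doubling spaces, under $L^q$–$L^2$ off-diagonal estimates for some $q<2$. The product theorem is false for $q=2$. We also characterize the Han–Li–Ward product Hardy spaces by radial and grand maximal functions.

## 1. Introduction

Let $X=X_1\times\dots\times X_m$, with product measure $\mu$. Each $(X_i,d_i,\mu_i)$ is a metric space with a doubling Borel measure of infinite total mass:
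$$\mu_i(B(x,\lambda t))\le C\lambda^{n_i}\mu_i(B(x,t))\qquad(\lambda\ge1).$$
Put $n=\max n_i$. We write $u_E$ for the mean of $u$ on $E$, $[u]_{s,E}$ for its $L^s$ norm with respect to normalized measure on $E$, and $[u]_E=[u]_{2,E}$.

Consider the following conditions on an operator $L$ on one factor, with a given order $\alpha>0$.

**(H)** $L$ is injective, $-L$ generates a bounded analytic semigroup on $L^2$, and
$$\int_0^\infty\big(\|tLe^{-tL}f\|_2^2+\|tL^*e^{-tL^*}f\|_2^2\big)\frac{dt}t\le C\|f\|_2^2 .$$

**(OD$_q$)** Here $1\le q\le2$. For every $\nu>0$,
$$[e^{-t^\alpha L}(1_{B(y,t)}u)]_{B(x,t)}\le C_\nu(1+d(x,y)/t)^{-\nu}[u]_{q,B(y,t)}.$$

**(K)** For every $\nu>0$, $e^{-t^\alpha L}$ has a kernel bounded by $C_\nu\,\mu(B(x,t))^{-1}(1+d(x,y)/t)^{-\nu}$.

By McIntosh's theorem, the estimate in (H) says that $L$ has a bounded $H^\infty$ calculus. Davies–Gaffney estimates imply (OD$_2$). Gaussian and sub-Gaussian upper bounds imply (K), which implies (OD$_1$). The operators of Song and Yan [SY] satisfy (H) and (K).

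Given operators $L_i$ of order $\alpha_i$ on $X_i$, and $t\in(0,\infty)^m$, put
$$B(x,t)=\prod_iB(x_i,t_i),\qquad \Phi_t=\bigotimes_ie^{-t_i^{\alpha_i}L_i},\qquad \Theta_t=\bigotimes_it_i^{\alpha_i}L_ie^{-t_i^{\alpha_i}L_i}.$$
The area function and the maximal functions are
$$S_Lf(x)=\Big(\int[\Theta_tf]_{B(x,t)}^2\frac{dt}{t_1\cdots t_m}\Big)^{1/2},\qquad N_Lf(x)=\sup_t[\Phi_tf]_{B(x,t)},$$
$$f^*(x)=\sup_t[\Phi_tf]_{\infty,B(x,t)},\qquad f^+=\sup_t|\Phi_tf|.$$
The last supremum is taken in the lattice of measurable functions.

**Theorem A.** *Let each $L_i$ satisfy (H) and (OD$_q$). If $m\ge2$, assume $q<2$. Then for $0<p\le1$ and $f\in L^2(X)$,*
$$\|S_Lf\|_p\approx\|N_Lf\|_p .$$
*The inequality $\|S_Lf\|_p\lesssim\|N_Lf\|_p$ holds for all $0<p<2$. If each $L_i$ satisfies (K), then also $\|N_Lf\|_p\approx\|f^*\|_p\approx\|f^+\|_p$.*

So the Hardy spaces obtained by completion in these quasi-norms coincide.

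The second theorem involves no operator. Let $\psi$ run through the tensor products of Auscher–Hytönen wavelets [AH], and let $R_\psi$ be the associated dyadic rectangles. Han, Li and Ward [HLW] define the product Hardy space by the quasi-norm $\|S_{\rm wav}f\|_p$, where
$$S_{\rm wav}f=\Big(\sum_\psi|(f,\psi)|^2\frac{1_{R_\psi}}{\mu(R_\psi)}\Big)^{1/2}.$$
For $k\in\mathbb Z^m$, let $P_k$ be the tensor product of the multiresolution projections. Fix $\eta_i>0$ not exceeding the Hölder exponent of the wavelets on $X_i$. Call $\varphi$ a *test function at $x\in X_i$* if, for some $t>0$,
$$|\varphi(y)|\le h(y):=\frac{(1+d_i(x,y)/t)^{-\eta_i}}{\mu_i(B(x,t+d_i(x,y)))},\qquad |\varphi(y)-\varphi(y')|\le\Big(\frac{d_i(y,y')}t\Big)^{\eta_i}h(y)$$
whenever $d_i(y,y')\le t$. Let $\mathcal Gf(x)$ be the supremum of $|\int f\,\varphi_1\otimes\dots\otimes\varphi_m\,d\mu|$ over test functions $\varphi_i$ at $x_i$.

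**Theorem B.** *For $0<p\le1$ and $f\in L^2(X)$,*
$$\|S_{\rm wav}f\|_p\approx\big\|\sup_k|P_kf|\big\|_p.$$
*If $p>\max_in_i/(n_i+\eta_i)$, both are comparable to $\|\mathcal Gf\|_p$. Here the $d_i$ may be quasi-metrics.*

For $m=2$, atomic decompositions of the square function spaces are known: see [CDLWY] for self-adjoint Gaussian operators and $p=1$, and [HLPW] for wavelets. By Theorems A and B, they hold for the maximal function spaces too.

### Previous results and what is new

The difficult inequality bounds the square function by the maximal function.

*One parameter.* Song and Yan [SY] proved it for self-adjoint operators with Gaussian bounds, using finite propagation speed. Later extensions such as [BDL, LZ] keep both hypotheses. Without self-adjointness, Duong, Li, Song and Yan [DLSY] treated $H^1_L(\mathbb R^n)$, assuming Gaussian bounds for the heat kernel and its gradient. Without pointwise bounds, maximal characterizations are known for particular differential operators, as in [AMR, HM]. The general Davies–Gaffney case is recorded as open in [YZZ, §5.1].

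*Several parameters.* The classical theorems are due to Gundy and Stein [GS] and to Merryfield [Me]. They have been extended to Schrödinger operators [STY], Bessel operators [DLWY], products of two stratified groups [CFLY], and certain Shilov boundaries [L]. These arguments use differential structure. As Li explains in [L], the maximal characterization on product spaces of homogeneous type was known only in a few such cases.

To my knowledge, Theorem A is new in this generality for $m=1$. For $m\ge2$ it is new even for self-adjoint operators with Gaussian bounds, and Theorem B is new.

### Method

Like Merryfield, we iterate a one-parameter inequality that is quadratic in $f$. His inequality comes from integration by parts. Ours is (3.9), which bounds a square function with weight $e^b$, $b\in\mathrm{BMO}$, by a Carleson average of $|P_kf|^2e^b$. The Carleson coefficients are independent of $f$ and **convex in $b$**. Convexity lets them pass through averages in the other variables, and this closes the induction on $m$.

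## 2. An abstract formulation

### Cubes and localized operators

Fix $\rho\in(0,1)$ and put $r_k=\rho^k$. On each factor there are nested Borel partitions $\mathcal D_k$, $k\in\mathbb Z$, such that each $Q\in\mathcal D_k$ has diameter less than $r_Q:=r_k$ and contains a ball $B(z_Q,cr_k)$. (Relabel the generations in [HK].) Cubes carry their generation as a label, and $Q\subset Q_0$ means that $Q$ is $Q_0$ or a descendant of it. Let $E_k$ be conditional expectation on $\mathcal D_k$.

For $Q,Q'\in\mathcal D_k$ put $\langle Q,Q'\rangle=1+d(z_Q,z_{Q'})/r_k$. By doubling,
$$\mu(Q')\lesssim\langle Q,Q'\rangle^n\mu(Q),\qquad\sum_{Q'\in\mathcal D_k}\langle Q,Q'\rangle^{-n-1}\lesssim1.\tag{2.1}$$
Write $T=O_k^{s\to s'}(\epsilon)$ if, for every $\nu$,
$$[T(1_{Q'}u)]_{s',Q}\le C_\nu\,\epsilon\,\langle Q,Q'\rangle^{-\nu}[u]_{s,Q'}\qquad(Q,Q'\in\mathcal D_k),$$
with $C_\nu$ independent of all scale parameters. Put $O_k=O_k^{2\to2}$. By (2.1), these bounds compose in the obvious way. By Minkowski's inequality, $O_k^{q\to2}$ bounds with $q\le2$ extend to Hilbert-valued functions.

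A weight $\omega$ is *$k$-tempered* if $\omega(x)\le C(1+d(x,y)/r_k)^C\omega(y)$. We have
$$T=O_k(\epsilon)\iff\|T\|_{L^2(\omega)\to L^2(\omega)}\lesssim\epsilon\ \text{ for all $k$-tempered }\omega,\tag{2.2}$$
with constants depending on $C$. One direction is Schur's test. For the other, take $\omega=(1+d(\cdot,z_{Q'})/r_k)^\nu$. In particular, $O_k(\epsilon)\subset O_j(\epsilon)$ for $j\le k$.

On the product, $\mathcal D_k$ ($k\in\mathbb Z^m$) denotes the partition into *rectangles*, and $|k|=\sum|k_i|$.

### Weights

Let $\mathcal M_i$ be the uncentred Hardy–Littlewood operator in $x_i$, and $\mathcal M_{\rm str}$ the maximal operator over products of balls. On one factor, put $\mathcal M_{(s)}u=(\mathcal M|u|^s)^{1/s}$. Let $\|b\|_{\rm bmo}$ be the essential supremum of the BMO norms of the one-variable sections of a locally integrable function $b$.

Write $U\in A_1$ if $U>0$ is locally integrable and $\mathcal M_iU\le CU$ for all $i$, where $C$ is a fixed large constant. For nonzero $0\le g\in L^2$, Rubio de Francia's majorant is
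$$\mathcal Rg=\sum_{l\ge0}(2\|\mathbf M\|_{2\to2})^{-l}\mathbf M^lg,\qquad\mathbf M=\mathcal M_1+\dots+\mathcal M_m.$$
It satisfies $g\le\mathcal Rg\in A_1$ and $\|\mathcal Rg\|_2\le2\|g\|_2$. If $U\in A_1$, then $\|\log U\|_{\rm bmo}\lesssim1$, and for every rectangle or product of balls $R$,
$$\inf_RU\le e^{(\log U)_R}\le U_R\lesssim\inf_RU.\tag{2.3}$$
Hence $E_kU$ is $k_i$-tempered in each $x_i$, and
$$E_lU\lesssim E_kU\lesssim\rho^{-n|k-l|}E_lU\qquad(l\le k\text{ coordinatewise}).\tag{2.4}$$

Let $0<p<2$ and $a=4/p-2$. For $g\ge0$,
$$\|g\|_p^2\approx\inf\Big\{\int g^2U^{-a}\,d\mu:\ U\in A_1,\ \|U\|_2=1\Big\}.\tag{2.5}$$
One direction is Hölder's inequality. For the other, take a multiple of $\mathcal R(g^{p/2})$.

### Resolutions

Let $(P_k)_{k\in\mathbb Z}$ be commuting bounded operators on $L^2$ of one factor. Put $\bar P_k=I-P_k$, $D_k=P_{k+1}-P_k$, and
$$\tilde D_k=2P_k\bar P_k+2P_{k+1}\bar P_{k+1}+P_k\bar P_{k+1}+P_{k+1}\bar P_k.$$
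Call $(P_k)$ a *$q$-resolution of order $M$* if:

- **(R1)** $P_k\to I$ as $k\to\infty$ and $P_k\to0$ as $k\to-\infty$, strongly.
- **(R2)** $P_j=O_j^{q\to2}(1)$, and $P_j\bar P_k=O_j^{q\to2}(\rho^{M(k-j)})$ for $k\ge j$.
- **(R3)** $\sum_k(\|D_kf\|_2^2+\|\tilde D_k^*f\|_2^2)\lesssim\|f\|_2^2$.

Call it *pointwise* if (R2) holds with $O_j^{1\to\infty}$. By (R2), $D_k$ and $\tilde D_k$ are $O_k(1)$, and for $k\ge j$,
$$P_jD_k=O_j^{q\to2}(\rho^{M(k-j)}),\qquad D_jD_k,\ P_j\tilde D_k=O_j(\rho^{M(k-j)}).\tag{2.6}$$

Take a resolution on each factor. For $R\in\mathcal D_k$, let $P_R=P_k$, $D_R=D_k$ and $\tilde D_R=\tilde D_k$ denote the tensor products. Define
$$Nf=\sup_R\,[P_Rf]_R1_R,\qquad Sf=\Big(\sum_R[D_Rf]_R^21_R\Big)^{1/2}.$$
In one variable, $\tilde D_kD_k=\pi(P_{k+1})-\pi(P_k)$ with $\pi(z)=3z^2-2z^3$. So (R1) and (R3) give
$$f=\sum_R\tilde D_R(1_RD_Rf),\tag{2.7}$$
with unconditional convergence in $L^2$. By (2.3) and (2.5),
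$$\|Sf\|_p^2\approx\inf\Big\{\sum_RU_R^{-a}\int_R|D_Rf|^2:\ U\in A_1,\ \|U\|_2=1\Big\}.\tag{2.8}$$

**Theorem C.** *Let $0<p<2$, and assume that $q<2$ or $m=1$. There is $M_0=M_0(p,q,\rho,X)$ such that, for $q$-resolutions of order $M\ge M_0$,*
$$\|Sf\|_p\lesssim\|Nf\|_p\qquad(f\in L^2).$$
*If $p\le1$, the reverse inequality also holds.*

## 3. Two weighted inequalities in one parameter

In this section $m=1$, $b$ is real, $\|b\|_{\rm BMO}\le K$, and $b_k=E_kb$. The letter $\kappa$ denotes constants that depend only on $K,q,\rho$ and the space. They do not depend on the resolution, and we take $M$ large compared with them. We use the standard estimate
$$|b_Q-b_{Q'}|\le\kappa\log(2+\lambda)\quad\text{if } r_Q\le r_{Q'}\le\lambda r_Q\text{ and } d(z_Q,z_{Q'})\le\lambda r_Q.\tag{3.1}$$
Put
$$N_bf=\sup_Qe^{b_Q/2}[P_Qf]_Q1_Q,\qquad f_k=(P_k+P_{k+1})f.$$

Let $j<J$, and let $w_{j-1},\dots,w_{J-1}$ be bounded functions. Since $D_kf_k=P_{k+1}^2f-P_k^2f$, summation by parts gives
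$$P_J^2f=(1-w_{j-1})P_j^2f+\sum_{k=j}^Ju_k+\sum_{k=j}^{J-1}D_kv_k.\tag{3.2}$$
Here $u_J=w_{J-1}P_J^2f$ and, for $k<J$,
$$u_k=(w_{k-1}-w_k)P_k^2f+[D_k,w_k]f_k,\qquad v_k=(1-w_k)f_k,$$
where $[D_k,w_k]=D_kw_k-w_kD_k$. This identity replaces the telescoping argument of Calderón [C] and Song–Yan. The commutators take the place of finite propagation speed.

**Proposition 3.1.** *For $1\le q\le2$ and $M$ large,*
$$\sum_Qe^{b_Q}\int_Q|D_Qf|^2\lesssim\|N_bf\|_2^2 .$$

*Proof.* We first assume $N_bf\le1$ and prove the Carleson estimate
$$\sum_{Q\subset Q_0}e^{b_Q}\int_Q|D_Qf|^2\lesssim\mu(Q_0).\tag{3.3}$$
Fix $Q_0\in\mathcal D_j$. Subtracting a constant from $b$ and rescaling $f$, we may assume $b_{Q_0}=0$. Let $\mathcal F$ consist of the cubes $Q\subset Q_0$ such that $|b_{Q'}|\le CK$ whenever $Q\subset Q'\subset Q_0$. For large $C$, the maximal subcubes of $Q_0$ outside $\mathcal F$ have total measure at most $\mu(Q_0)/2$. By iteration on these cubes, (3.3) follows from
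$$\sum_{Q\in\mathcal F}\int_Q|D_Qf|^2\lesssim\mu(Q_0).\tag{3.4}$$

*Step 1: the cutoffs.* We use the David–Semmes distance function
$$\delta(x)=\inf_{Q\in\mathcal F}\big(d(x,z_Q)+r_Q\big).$$
It is 1-Lipschitz, and $\delta\ge d(\cdot,Q_0)$. For $Q\in\mathcal D_k$ with $k\ge j$, put $t_Q=\delta(z_Q)/r_k$. Then $|\delta/r_k-t_Q|<1$ on $Q$.

Choose $Q'\in\mathcal F$ with $d(z_Q,z_{Q'})+r_{Q'}\le(t_Q+1)r_k$. If $Q'$ is finer than $Q$, replace it by its ancestor in $\mathcal D_k$, which also lies in $\mathcal F$. Then (3.1) gives $|b_Q|\le\kappa\log(2+t_Q)$. Since $N_bf\le1$ and $P_k=O_k(1)$,
$$[P_kf]_Q+[f_k]_Q+[P_k^2f]_Q\lesssim(1+t_Q)^\kappa.\tag{3.5}$$

In (3.2), take $w_{j-1}=0$ and $w_k=1_{\{\delta<3r_k\}}$ for $k\ge j$. On $Q\in\mathcal D_k$ we have $w_k=1$ if $t_Q<2$, and $w_k=0$ if $t_Q\ge4$.

Let $\theta_k$ equal $t_Q^{-n-1}$ on those $Q\in\mathcal D_k$ with $t_Q\ge2$, and $0$ elsewhere. Where $\theta_k\ne0$, we have $\delta>r_k$ and $\theta_k\approx(r_k/\delta)^{n+1}$. Therefore
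$$\sum_{k\ge j}\theta_k\lesssim\phi:=(1+d(\cdot,Q_0)/r_j)^{-n-1},\qquad\int\phi\lesssim\mu(Q_0).$$

*Step 2: the function $g=\sum_{k=j}^Ju_k$ satisfies $\|g\|_2^2\lesssim\mu(Q_0)$.* The terms $w_jP_j^2f$ and $u_J$ are supported on cubes with $t_Q\lesssim1$. These cubes lie within distance $Cr_j$ of $Q_0$, so (3.5) bounds both terms.

Pair the remaining terms with $h\in L^2$. For $j<k<J$, the function $w_{k-1}-w_k$ vanishes on $Q\in\mathcal D_k$ unless $2\le t_Q\le3/\rho+1$. Thus
$$|((w_{k-1}-w_k)P_k^2f,h)|\lesssim\int\theta_k\,\mathcal M_{(2)}h.$$

The block $1_Q[D_k,w_k]1_{Q'}$ vanishes unless $\max(t_Q,t_{Q'})\ge2$ and $\min(t_Q,t_{Q'})<4$. In that case, let $Q''$ be whichever of $Q,Q'$ has the larger $t$. Then $2\le t_{Q''}\le5\langle Q,Q'\rangle$. By (3.5), (2.1) and the rapid decay of $D_k$,
$$|(1_Q[D_k,w_k]1_{Q'}f_k,h)|\lesssim\langle Q,Q'\rangle^{-n-1}\int_{Q''}\theta_k\,\mathcal M_{(2)}h.$$
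Summing over $Q,Q'$ and $k$, the total is at most $C\int\phi\,\mathcal M_{(2)}h$. Kolmogorov's inequality gives $\int_B\mathcal M_{(2)}h\lesssim\mu(B)^{1/2}\|h\|_2$. Applying it to the balls $B(z_{Q_0},2^lr_j)$ bounds the total by $C\mu(Q_0)^{1/2}\|h\|_2$.

*Step 3: proof of (3.4).* For $i\ge j$, let $\Gamma_i$ be the union of the cubes in $\mathcal F\cap\mathcal D_i$. Apply $1_{\Gamma_i}D_i$ to the three parts of (3.2).

By (2.6) and (3.5), $\|1_{Q_0}D_iP_j^2f\|_2^2\lesssim\rho^{2M(i-j)}\mu(Q_0)$. By (R3) and Step 2, $\sum_i\|D_ig\|_2^2\lesssim\mu(Q_0)$.

For the last part, put $l=\min(i,k)$. The weight $(1+\delta/r_l)^{-2\kappa-n-1}$ is $l$-tempered and bounded below on $\Gamma_i$. The function $v_k$ is supported on cubes with $t_Q\ge2$. Hence (2.2), (2.6) and (3.5) give, for large $M$,
$$\|1_{\Gamma_i}D_iD_kv_k\|_2^2\lesssim\rho^{2M|i-k|}\int|v_k|^2(1+\delta/r_l)^{-2\kappa-n-1}\lesssim\rho^{2|i-k|}\int\theta_k.$$
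Young's inequality for sequences now gives $\sum_i\|1_{\Gamma_i}\sum_kD_iD_kv_k\|_2^2\lesssim\int\phi$.

Thus $\sum_i\|1_{\Gamma_i}D_iP_J^2f\|_2^2\lesssim\mu(Q_0)$ uniformly in $J$. Letting $J\to\infty$ proves (3.4), and hence (3.3).

*Step 4: the general case.* We may assume $0<\|N_bf\|_2<\infty$. Put $V=\mathcal R(N_bf)$ and $b'=b-2\log V$. Then $\|b'\|_{\rm BMO}\le K+C$, and $N_{b'}f\le1$ by (2.3). By (3.3) for $b'$ and the Carleson embedding theorem,
$$\sum_Qe^{b_Q}\int_Q|D_Qf|^2\le\sum_QV_Q^2\,e^{b'_Q}\int_Q|D_Qf|^2\lesssim\|V\|_2^2\lesssim\|N_bf\|_2^2.\qquad\square$$

Next we replace the supremum in $N_bf$ by a sum whose coefficients do not depend on $f$. Let $\nu_0=3n+2$, and let $o_Q$ be the maximum of $|b_{Q'}-b_Q|$ over the children $Q'$ of $Q$. Put
$$\xi_k(x)=\sum_{Q\in\mathcal D_k}o_Q^2\,(1+d(x,z_Q)/r_k)^{-\nu_0},\qquad\beta_k=\sum_{i\le k}\rho^{k-i}\xi_i.$$
Then $\xi_k\le\beta_k\le\kappa$ and $\rho\beta_k\le\beta_{k+1}$. Moreover,
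$$\xi_k(y)\le(1+d(x,y)/r_k)^{\nu_0}\xi_k(x),\tag{3.6}$$
and the same holds for $\beta_k$. For $Q\in\mathcal D_k$ and $J\in\mathbb Z$, define
$$\gamma_Q^J(b)=\beta_k(z_Q)^{1/2}+1_{\{J,J+1\}}(k).$$
The first summand is a seminorm in $b$, because it is a weighted $\ell^2$ norm of the seminorms $o_{Q'}$.

These coefficients satisfy, uniformly in $J$,
$$\sum_{Q\subset Q_0}\gamma_Q^J(b)^2\mu(Q)\lesssim\mu(Q_0).\tag{3.7}$$
Indeed, orthogonality of martingale differences and the John–Nirenberg inequality give $\sum_{Q\subset Q_1}o_Q^2\mu(Q)\lesssim\mu(Q_1)$ for every cube $Q_1$. If $Q_0\in\mathcal D_j$, grouping cubes by their ancestor in $\mathcal D_j$ gives
$$\sum_{i\ge j}\int_{Q_0}\xi_i\lesssim\sum_{Q_1\in\mathcal D_j}\langle Q_0,Q_1\rangle^{-2n-1}\sum_{Q\subset Q_1}o_Q^2\mu(Q)\lesssim\mu(Q_0).$$
Since $\sum_{k\ge j}\beta_k\lesssim1+\sum_{i\ge j}\xi_i$, (3.7) follows.

**Proposition 3.2.** *For $q<2$ and $M$ large,*
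$$\|N_bf\|_2^2\lesssim\liminf_{J\to\infty}\mathcal E_J,\qquad\mathcal E_J:=\sum_Q\gamma_Q^J(b)^2e^{b_Q}\int_Q|P_Qf|^2 .$$

*Proof.* Let $h_k$ be the function whose value on $Q\in\mathcal D_k$ is
$$\sup_{Q'\in\mathcal D_k}\langle Q,Q'\rangle^{-\nu_0}e^{b_{Q'}/2}\big([P_kf]_{Q'}+[f_k]_{Q'}\big),$$
and put $H_J^2=h_J^2+\sum_k\beta_kh_k^2$. Bound the squared supremum by a sum, and use (2.1), (3.1), (3.6) and $\rho\beta_k\le\beta_{k+1}$. This gives $\|H_J\|_2^2\lesssim\mathcal E_J$.

Fix $q_1\in(q,2)$ and define $s$ by $1/q=1/q_1+1/s$. Put $\lambda=2^{\nu_0-1}s$. For fixed $j$, we use the cutoffs
$$w_k=e^{-\lambda\sigma_k},\qquad\sigma_k=\sum_{j\le i<k}\xi_i.$$
In particular $w_{j-1}=w_j=1$. For $k\ge j$, they have four properties:

- **(a)** $0\le w_{k-1}-w_k\lesssim\beta_kw_k$ and $0\le1-w_k\lesssim\rho^{j-k}\beta_k$.
- **(b)** $|w_k(x)-w_k(y)|\lesssim(1+d(x,y)/r_k)^\kappa\beta_k(x)w_k(x)$.
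- **(c)** $\sum_{k\ge j}\beta_kw_k\lesssim1$.
- **(d)** The function $Z=\sup_{k\ge j}w_ke^{b_j-b_k}$ satisfies $[Z^{1/2}]_{s,Q}\le2$ for $Q\in\mathcal D_j$.

Property (a) follows from $\xi_{k-1}\le\beta_k/\rho\lesssim1$ and $\sigma_k\le\rho^{j-k}\beta_k$.

For (b), put $\tau=d(x,y)/r_k$. By (3.6), for $i\le k$,
$$|\xi_i(x)-\xi_i(y)|\lesssim\rho^{k-i}\tau(1+\rho^{k-i}\tau)^{\nu_0-1}\xi_i(x).$$
The left side is also at most $\kappa$. Summing in $i$ gives the two bounds
$$|\sigma_k(x)-\sigma_k(y)|\lesssim(1+\tau)^{\nu_0}\beta_k(x),\qquad|\sigma_k(x)-\sigma_k(y)|\le\kappa\log(2+\tau).$$
The mean value theorem now gives (b).

For (c), since $w_k$ decreases in $k$ and $\xi_i\lesssim1$,
$$\sum_{k\ge j}\beta_kw_k\lesssim1+\sum_{i\ge j}\xi_iw_i\lesssim1+\sum_{i\ge j}(w_i-w_{i+1})\le2.$$

For (d) we use an exponential supermartingale, as in [CWW]. Put $o_i=\sum_{Q\in\mathcal D_i}o_Q1_Q$. Hoeffding's lemma gives $E_ie^{s(b_i-b_{i+1})}\le e^{s^2o_i^2/2}$. Hence
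$$Y_k=\exp\Big(s(b_j-b_k)-\frac{s^2}2\sum_{j\le i<k}o_i^2\Big)$$
is a positive supermartingale with $Y_j=1$. So $\mu(Q\cap\{\sup_kY_k>t\})\le\mu(Q)/t$ for $Q\in\mathcal D_j$. Since $o_i^2\le2^{\nu_0}\xi_i$, we have $Z^s\le\sup_kY_k$. Thus $(Z^{s/2})_Q\le2$, which proves (d).

We now estimate the terms of (3.2). For $x\in Q\in\mathcal D_k$, write $[D_k,w_k]=[D_k,w_k-w_k(x)]$. By (a), (b), (3.1) and rapid off-diagonal decay,
$$(E_k|u_k|^2)^{1/2}\lesssim\beta_kw_ke^{-b_k/2}h_k\quad(k<J),\qquad(E_J|u_J|^2)^{1/2}\lesssim w_Je^{-b_J/2}h_J.$$
Since $w_ke^{-b_k/2}\le e^{-b_j/2}Z^{1/2}w_k^{1/2}$, the Cauchy–Schwarz inequality and (c) give
$$\sum_{k=j}^J(E_k|u_k|^2)^{1/2}\lesssim e^{-b_j/2}Z^{1/2}H_J.$$
By (a) and (3.1), also
$$(E_k|v_k|^2)^{1/2}\lesssim\rho^{j-k}\beta_ke^{-b_k/2}h_k\lesssim\rho^{-\kappa(k-j)}e^{-b_j/2}H_J.$$

For $Q\in\mathcal D_j$ and arbitrary functions $g_k$, $k\ge j$,
$$\Big[\sum_k|g_k|\Big]_{q,Q}\lesssim\Big[\sum_k(E_k|g_k|^2)^{1/2}\Big]_{q,Q}.\tag{3.8}$$
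To see this, pair with $0\le h\in L^{q'}(Q)$ and use $\int|g_k|h\le\int(E_k|g_k|^2)^{1/2}(E_kh^2)^{1/2}$. Doob's inequality applies to $h^2$ because $q'>2$.

By (3.8), Hölder's inequality and (d), for $Q\in\mathcal D_j$ and large $M$,
$$\Big[\sum_ku_k\Big]_{q,Q}+\sum_k\rho^{M(k-j)}[v_k]_{q,Q}\lesssim e^{-b_Q/2}[H_J]_{q_1,Q}.$$
Apply $P_j$ to (3.2), and use (R2), (2.6) and (3.1). For $Q_0\in\mathcal D_j$ we get
$$e^{b_{Q_0}/2}[P_jP_J^2f]_{Q_0}\lesssim\sum_{Q\in\mathcal D_j}\langle Q_0,Q\rangle^{-2n-1}[H_J]_{q_1,Q}\lesssim\inf_{Q_0}\mathcal M_{(q_1)}H_J.$$
The function $H_J$ does not depend on $j$. Letting $J\to\infty$ therefore gives $N_bf\lesssim\liminf_J\mathcal M_{(q_1)}H_J$. Since $q_1<2$, Fatou's lemma and the maximal theorem finish the proof. $\square$

Together, the two propositions give, for $q<2$,
$$\boxed{\ \sum_Qe^{b_Q}\int_Q|D_Qf|^2\lesssim\liminf_{J\to\infty}\sum_Q\gamma_Q^J(b)^2\,e^{b_Q}\int_Q|P_Qf|^2.\ }\tag{3.9}$$
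By summing over coordinates and using Fatou's lemma, (3.9) also holds for $f$ with values in a separable Hilbert space.

## 4. Induction on the number of parameters

**Proposition 4.1.** *Let $q<2$, let $b$ be real with $\|b\|_{\rm bmo}\le K$, and let $M$ be large in terms of $K,q,\rho,X$. Let $f\in L^2(X;\mathcal H)$, with $\mathcal H$ a separable Hilbert space. Suppose that $e^{b_R}[P_Rf]_R^2\le1$ for every rectangle $R$. Then for all $0\le G\in L^2(X)$,*
$$\sum_RG_R^2\,e^{b_R}\int_R|D_Rf|^2\lesssim\|G\|_2^2,\tag{4.1}$$
*with a constant independent of $\mathcal H$.*

*Proof.* For $m=0$, the space is a point, $P_R=D_R=I$, and the statement is trivial. Let $m\ge1$, and write $X=X_1\times X'$ and $R=Q\times R'$.

Replacing $G$ by $\mathcal RG$, we may assume $G\in A_1$. Put $c=b+2\log G$. Then $\|c\|_{\rm bmo}\le K+C$, and $e^{c_R}\approx G_R^2e^{b_R}$ by (2.3).

For each $R'$, the function $c^{R'}(x_1)=(c(x_1,\cdot))_{R'}$ has BMO norm at most $K+C$. Apply (3.9), with this function, to $D_{R'}f(\cdot,x')$. Integrate over $x'\in R'$ and sum over $R'$. By Fatou's lemma, the left side of (4.1) is at most a constant times
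$$\liminf_{J\to\infty}\sum_Q\sum_{R'}\big(\gamma_Q^J(c^{R'})\,G_R\big)^2e^{b_R}\int_R|P_QD_{R'}f|^2.\tag{4.2}$$

Fix $J$ and $Q$, and define on $X'$
$$G^Q(x')=\gamma_Q^J(c(\cdot,x'))\,(G(\cdot,x'))_Q,\qquad b^Q(x')=(b(\cdot,x'))_Q.$$
Because $\gamma_Q^J$ is a seminorm plus a constant, Minkowski's inequality shows that $\gamma_Q^J(c^{R'})$ is at most the mean of $\gamma_Q^J(c(\cdot,x'))$ over $x'\in R'$. By (2.3), $G_R\lesssim(G(\cdot,x'))_Q$ for every $x'\in R'$. Consequently,
$$\gamma_Q^J(c^{R'})\,G_R\lesssim(G^Q)_{R'}.$$

Let $f^Q(x')$ be the restriction of $P_Qf(\cdot,x')$ to $Q$, regarded as an element of the Hilbert space $L^2(Q,\mu_1/\mu_1(Q);\mathcal H)$. Then $\|b^Q\|_{\rm bmo}\le K$, and
$$e^{(b^Q)_{R'}}[P_{R'}f^Q]_{R'}^2=e^{b_R}[P_Rf]_R^2\le1.$$
The induction hypothesis, applied to $f^Q$, $b^Q$ and $G^Q$, bounds the inner sum in (4.2) by $C\mu_1(Q)\|G^Q\|_{L^2(X')}^2$.

Finally, (3.7) and the Carleson embedding theorem give, for almost every $x'$,
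$$\sum_Q\mu_1(Q)\,G^Q(x')^2\lesssim\int_{X_1}G(x_1,x')^2\,d\mu_1(x_1),$$
uniformly in $J$. Integrating in $x'$ proves (4.1). $\square$

**Proof that $\|Sf\|_p\lesssim\|Nf\|_p$.** Normalize $\|Nf\|_p=1$. Put $U=\mathcal R((Nf)^{p/2})$ and $b=-(4/p)\log U$. Then $\|U\|_2\approx1$, and (2.3) gives $e^{b_R}[P_Rf]_R^2\le1$. If $q<2$, Proposition 4.1 with $G=U$ yields
$$\sum_RU_R^{-a}\int_R|D_Rf|^2\lesssim1.$$
If $m=1$ and $q=2$, the same bound follows from Proposition 3.1 applied with $-a\log U$, since $N_{-a\log U}f\le U$. Now apply (2.8). $\square$

## 5. The reverse inequality

Let $0<p\le1$ and $\nu=(2n+2)/p$. This section follows the covering lemma approach of Journé, R. Fefferman and Pipher; see [J, P]. We prove the version that we need.

Let $\mathcal T$ be a subadditive map from finitely supported families $F=(F_R)$ to nonnegative measurable functions on $X$. Each $F_R$ lies in a Hilbert space depending on $R$, and $\|F\|^2=\sum\|F_R\|^2$.

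**Lemma 5.1.** *Assume the following for every set $\Lambda\subset\{1,\dots,m\}$, including the empty set, and all cubes $I_i,I_i'\in\mathcal D_{k_i}$ $(i\in\Lambda)$. If $F$ is supported on rectangles whose $i$-th side is $I_i$ for every $i\in\Lambda$, then*
$$\|\mathcal TF\|_{L^2(\{x:\ x_i\in I_i'\ \forall i\in\Lambda\})}\lesssim\prod_{i\in\Lambda}\langle I_i,I_i'\rangle^{-\nu}\,\|F\|.\tag{5.1}$$
*Then, whenever $F$ is supported on rectangles contained in a set $\Omega$ of finite measure,*
$$\|\mathcal TF\|_p^p\lesssim\mu(\Omega)^{1-p/2}\|F\|^p.\tag{5.2}$$
*For $m=1$, it suffices to assume (5.1) with $L^{2,\infty}$ in place of $L^2$.*

*Proof.* Let $R^{(s)}$ be obtained by replacing each side of $R$ by its $s$-th ancestor. Fix a small $\epsilon>0$, put $\mathsf e(\Omega)=\{\mathcal M_{\rm str}1_\Omega>\epsilon\}$, and let $\Omega^*=\mathsf e^m(\Omega)$ be the $m$-fold iterate. Then $\mu(\Omega^*)\lesssim\mu(\Omega)$.

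We prove by induction on $m$ that, if $R^{(s)}\subset\Omega$ whenever $F_R\ne0$, then
$$\int_{X\setminus\Omega^*}(\mathcal TF)^p\lesssim\rho^{s/(m+1)}\mu(\Omega)^{1-p/2}\|F\|^p.\tag{5.3}$$
The case $s=0$, with Hölder's inequality on $\Omega^*$, gives (5.2). Both statements are trivial for $m=0$.

*Sorting the rectangles.* Put $\vartheta_\sigma=\frac12+\frac1{\sigma+2}$. For each $R$ with $F_R\neq0$, let $\sigma\ge s$ be the least integer with $(1_\Omega)_{R^{(\sigma+1)}}<\vartheta_{\sigma+1}$. It exists because $\mu(X)=\infty$, and $(1_\Omega)_{R^{(\sigma)}}\ge\vartheta_\sigma$.

Pass from $R^{(\sigma)}$ to $R^{(\sigma+1)}$ by enlarging one side at a time. At some step, say the $i$-th, the density of $\Omega$ falls by at least $m^{-1}(\sigma+3)^{-2}$. Write $R=I\times R'$, where $I$ is the $i$-th side, and assign $R$ to the class $(i,\sigma,I)$.

Fix $i$ and $\sigma$. Let $F^I$ be the part of $F$ in the class $(i,\sigma,I)$, and let $\Omega_I\subset X'=\prod_{l\ne i}X_l$ be the union of the corresponding sets $R'^{(\sigma)}$. For a cube $Q$ of $X_i$, put
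$$g_Q(x')=(1_\Omega(\cdot,x'))_Q-(1_\Omega(\cdot,x'))_{Q^{(1)}}.$$
On $\Omega_I$ we have $\mathcal M_{\rm str}\,g_{I^{(\sigma)}}\gtrsim(\sigma+3)^{-2}$. By the maximal theorem and orthogonality of martingale differences,
$$\sum_I\mu(I\times\Omega_I)\lesssim(\sigma+3)^4\sum_Q\mu_i(Q)\|g_Q\|_2^2\le(\sigma+3)^4\mu(\Omega).\tag{5.4}$$

*One class.* Let $I\in\mathcal D_k$ and $B_I=B(z_I,r_{k-\sigma})$. For small $\epsilon$ we have $B_I\times\Omega_I\subset\mathsf e(\Omega)$. Hence $B_I\times\Omega_I^*\subset\Omega^*$, where $\Omega_I^*=\mathsf e^{m-1}(\Omega_I)$ is formed in $X'$.

For $I'\in\mathcal D_k$, consider the map
$$\mathcal T'F(x')=\langle I,I'\rangle^\nu\|\mathcal TF(\cdot,x')\|_{L^2(I')}$$
on families whose $i$-th side is $I$. It satisfies the hypothesis of the lemma on $X'$. By Hölder's inequality,
$$\int_{I'}(\mathcal TF^I)^p\,d\mu_i\le\mu_i(I')^{1-p/2}\langle I,I'\rangle^{-2n-2}(\mathcal T'F^I)^p.$$
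If $I'\subset B_I$, only points with $x'\notin\Omega_I^*$ contribute, and we apply (5.3) to $\mathcal T'$ with $s=\sigma$. Otherwise $\langle I,I'\rangle^{-1}\le\rho^\sigma$, and we apply (5.2) to $\mathcal T'$. Summing over $I'$ with (2.1),
$$\int_{X\setminus\Omega^*}(\mathcal TF^I)^p\lesssim\rho^{\sigma/m}\mu(I\times\Omega_I)^{1-p/2}\|F^I\|^p.$$

Since $p\le1$, we may add these estimates. Sum over $I$ using Hölder's inequality and (5.4), and then over $i$ and $\sigma\ge s$. This gives (5.3). For $m=1$ and weak $L^2$ bounds, use Kolmogorov's inequality in place of Hölder's on $\Omega^*$ and on $I'$. $\square$

**Proof that $\|Nf\|_p\lesssim\|Sf\|_p$.** For $F_R\in L^2(R)$, put $\mathcal TF=N(\sum_R\tilde D_RF_R)$. We verify (5.1), starting with one variable. By (R2),
$$[P_Qh]_Q\lesssim\mathcal M_{(q)}h(x)\qquad(x\in Q).\tag{5.5}$$
For $I,I'\in\mathcal D_k$, define a linear map $W:L^2\to L^2(X_i;\mathbb C\oplus L^2)$ by
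$$Wh(y)=\Big(\frac{\langle I,I'\rangle^\nu\,\tilde D_k(1_Ih)(y)}{(1+d(y,z_{I'})/r_k)^\nu},\ \ \frac{1_{I'}(y)}{\mu(I')^{1/2}}\,h\Big).$$
It is uniformly bounded because $\tilde D_k=O_k(1)$. We claim that
$$[P_Q\tilde D_k(1_Ih)]_Q\lesssim\langle I,I'\rangle^{-\nu}\mathcal M_{(q)}(Wh)(x)\qquad(x\in Q\cap I').\tag{5.6}$$

Let $Q\in\mathcal D_j$. If $j\ge k$, then $1+d(y,z_{I'})/r_k\lesssim\langle Q,Q'\rangle$ for $y\in Q'\in\mathcal D_j$. So (R2) gives (5.6), using the first component of $W$. If $j<k$, let $\hat I\in\mathcal D_j$ contain $I$. By (2.6), the left side is at most
$$C\rho^{M(k-j)}\langle Q,\hat I\rangle^{-\nu}\mu(Q)^{-1/2}\|h\|_2\lesssim\langle I,I'\rangle^{-\nu}\mu(I')^{-1/2}\|h\|_2,$$
provided $M\ge\nu$. The second component of $W$ then gives (5.6).

For $F$ as in (5.1), the dual of (R3) gives
$$\sum_R\tilde D_RF_R=\Big(\bigotimes_{i\in\Lambda}\tilde D_{k_i}1_{I_i}\Big)h,\qquad\|h\|_2\lesssim\|F\|.$$
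Estimates (5.5) and (5.6) hold for Hilbert-valued functions, and $W$ commutes with linear operators in the other variables. So we may apply them one variable at a time, treating the $L^2$ averages in the remaining variables as Hilbert norms. On the set in (5.1), this gives
$$\mathcal TF\lesssim\prod_{i\in\Lambda}\langle I_i,I_i'\rangle^{-\nu}\Big(\mathcal M_1\cdots\mathcal M_m\Big|\Big(\bigotimes_{i\in\Lambda}W_i\Big)h\Big|^q\Big)^{1/q}.$$
This proves (5.1) when $q<2$, and its weak form when $m=1$ and $q=2$.

Now let $F_R=1_RD_Rf$ and $\Omega_l=\{Sf>2^l\}$. Let $\mathcal C_l$ consist of the rectangles in which $\Omega_l$ has density greater than $1/2$ and $\Omega_{l+1}$ has density at most $1/2$. Each $R$ with $F_R\ne0$ lies in exactly one $\mathcal C_l$. The union $\tilde\Omega_l$ of the rectangles in $\mathcal C_l$ has measure at most $C\mu(\Omega_l)$, and
$$\sum_{R\in\mathcal C_l}\|F_R\|_2^2\le2\int_{\tilde\Omega_l\setminus\Omega_{l+1}}(Sf)^2\lesssim4^l\mu(\Omega_l).$$
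By (5.2), every finite partial sum $f'$ of (2.7) satisfies
$$\|Nf'\|_p^p\lesssim\sum_l2^{lp}\mu(\Omega_l)\lesssim\|Sf\|_p^p.$$
Fatou's lemma completes the proof of Theorem C. $\square$

## 6. Comparison of maximal functions

Let $0<p<2$ and $M>2n/p$.

**Lemma 6.1.** *Let $(s,s')$ be $(2,2)$ or $(1,\infty)$, and let $j\in\mathbb Z^m$. Let $T=\bigotimes T_i$, where*
$$T_i=O_{j_i}^{s\to s'}(1),\qquad T_i\bar P_k=O_{j_i}^{s\to s'}(\rho^{M(k-j_i)})\quad(k\ge j_i).$$
*If $U\in A_1$ and $[P_Rf]_{s,R}\le U_R^{2/p}$ for all $R$, then $[Tf]_{s',R}\lesssim U_R^{2/p}$ for $R\in\mathcal D_j$.*

*Proof.* In each variable, insert $I=P_{j_i}^2+\sum_{k\ge j_i}D_k(P_k+P_{k+1})$ to the right of $T_i$. For every $\nu$, this gives
$$[Tf]_{s',R}\lesssim\sum_{k\ge j}\rho^{M|k-j|}\sum_{R'\in\mathcal D_j}\prod_i\langle R_i,R_i'\rangle^{-\nu}\,[P_kf]_{s,R'}.$$
By (2.4), $[P_kf]_{s,R'}\lesssim\rho^{-2n|k-j|/p}U_{R'}^{2/p}$. Since $E_jU$ is tempered, the sums are bounded by $CU_R^{2/p}$. $\square$

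**Corollary 6.2.** *For pointwise resolutions, $P^+f:=\sup_k|P_kf|$ satisfies $\|P^+f\|_p\approx\|Nf\|_p$.*

*Proof.* With $U=\mathcal R((Nf)^{p/2})$ and $T=P_j$, Lemma 6.1 gives $P^+f\lesssim U^{2/p}$. This proves one inequality.

For the other we use the Strömberg–Torchinsky absorption argument, as in [SY]. Put
$$U=\mathcal R((P^+f)^{p/2})+\epsilon(\mathcal R|f|)^{p/2}\in A_1,\qquad A=\sup_R\,[P_Rf]_{\infty,R}\,U_R^{-2/p}.$$
Then $A<\infty$, because $[P_Rf]_{\infty,R}\lesssim\inf_R\mathcal R|f|$. Since $|P_Rf|^{p/2}\le U$, we have $[P_Rf]_{1,R}\le A^{1-p/2}U_R^{2/p}$. Lemma 6.1 gives $A\lesssim A^{1-p/2}$, so $A\lesssim1$ uniformly in $\epsilon$. Thus $Nf\lesssim U^{2/p}$. Let $\epsilon\to0$ and then take $L^p$ norms. $\square$

## 7. Proof of Theorem A

Take $\rho=1/2$ and $M$ large.

**The resolution.** Work on one factor, and let $\tau\approx r_j^\alpha$. By (OD$_q$) and a covering argument, $e^{-\tau L}=O_j^{q\to2}(1)$.

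For unit vectors $u,h$, analyticity shows that $g(\tau)=(e^{-\tau L}1_{Q'}u,1_Qh)$ satisfies $|\tau^ig^{(i)}(\tau)|\le C_i$. The Landau–Kolmogorov inequality on $[\tau,2\tau]$ gives
$$|\tau^ig^{(i)}(\tau)|\lesssim\sup_{[\tau,2\tau]}|g|^{1/2}.$$
Hence $(\tau L)^ie^{-\tau L}=O_j(1)$. Factoring out $e^{-\tau L/3}$ on both sides improves this to $O_j^{q\to2}(1)$, and to $O_j^{1\to\infty}(1)$ under (K).

Choose an integer $l\ge M/\alpha$. We use the approximations of Blunck and Kunstmann [BK],
$$P_k=I-(I-e^{-s_kL})^l,\qquad s_k=r_{k-1}^\alpha.$$
For $k\ge j$ and $i=0,1$,
$$(\tau L)^ie^{-\tau L}\bar P_k=\int_{[0,s_k]^l}\tau^iL^{l+i}e^{-(\tau+u_1+\dots+u_l)L}\,du=O_j^{q\to2}(\rho^{M(k-j)}).\tag{7.1}$$
Under (K), this holds with $O_j^{1\to\infty}$. Since $P_j$ is a linear combination of $e^{-s_jL},\dots,e^{-ls_jL}$, (R2) follows.

Condition (R1) holds because an injective sectorial operator on a Hilbert space has dense range.

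Both $D_k$ and $\tilde D_k$ are fixed finite linear combinations of operators $e^{-cs_kL}$, $c>0$, with coefficients summing to zero. So each has the form
$$\int_0^\infty\chi(t/r_k)\,t^\alpha Le^{-t^\alpha L}\frac{dt}t,\tag{7.2}$$
with $\chi$ bounded and compactly supported in $(0,\infty)$. Thus (H) implies (R3), and Theorem C applies.

It remains to compare the discrete and continuous quantities, for $0<p<2$. Given $t$, define $j\in\mathbb Z^m$ by $r_{j_i+1}<t_i\le r_{j_i}$.

**Maximal functions.** The definition of $P_k$ gives $Nf\lesssim N_Lf$ and $P^+f\lesssim f^+\le f^*$.

Let $U=\mathcal R((Nf)^{p/2})$. The set $B(x,t)$ meets boundedly many $R\in\mathcal D_j$, and for each of them $U_R\lesssim U(x)$. By (7.1), Lemma 6.1 applies to $T=\Phi_t$. It gives $N_Lf\lesssim U^{2/p}$, and $f^*\lesssim U^{2/p}$ under (K). Therefore $\|N_Lf\|_p\approx\|Nf\|_p$. Under (K), Corollary 6.2 shows that $\|f^*\|_p$ and $\|f^+\|_p$ are also comparable to $\|Nf\|_p$.

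**Square functions.** For $D_k$, the function $\chi$ in (7.2) is supported in $[1,C]$. Hence $Sf\lesssim S_Lf$ pointwise.

For the converse, in one variable we have
$$\Theta_t\tilde D_k=O_j(\rho^{M(k-j)})\quad(k\ge j),\qquad\Theta_t\tilde D_k=O_k(\rho^{\alpha(j-k)})\quad(k<j).$$
The first bound follows from (7.1). The second follows from $\Theta_t\tilde D_k=(t/r_k)^\alpha e^{-t^\alpha L}(r_k^\alpha L\tilde D_k)$.

On the product, let $U\in A_1$ and $\omega_k=(E_kU)^{-a}$. Let $j\wedge k$ be the coordinatewise minimum. By (2.4),
$$\omega_j\lesssim\omega_{j\wedge k}\lesssim\rho^{-na|k-j\wedge k|}\omega_k.$$
Use (2.7), and apply (2.2) in each variable with the weight $\omega_{j\wedge k}$. For large $M$ and some $\epsilon>0$, this gives
$$\|\Theta_tf\|_{L^2(\omega_j)}\lesssim\sum_k\rho^{\epsilon|j-k|}\|D_kf\|_{L^2(\omega_k)}.$$
By Fubini's theorem, (2.3) and Young's inequality,
$$\int(S_Lf)^2U^{-a}\lesssim\int\|\Theta_tf\|_{L^2(\omega_j)}^2\frac{dt}{t_1\cdots t_m}\lesssim\sum_RU_R^{-a}\int_R|D_Rf|^2.$$
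Now (2.5) and (2.8) give $\|S_Lf\|_p\lesssim\|Sf\|_p$. This proves Theorem A. $\square$

**The condition $q<2$ cannot be dropped for $m=2$.** Take $X_1=X_2=\mathbb R$, $L_1=L_2=I$ and $\alpha_i=2$. These operators are self-adjoint and satisfy (H) and the Davies–Gaffney estimates.

By Saks's theorem, there is $0\le g\in L^1([0,1]^2)$ whose averages over arbitrarily small axis-parallel rectangles containing $x$ are unbounded, for almost every $x$ in the square. Put $f=\sqrt g$. Then $N_Lf=\infty$ almost everywhere on the square. On the other hand,
$$S_Lf(x)^2\le\|g\|_1\prod_{i=1}^2\int_{d(x_i,[0,1])}^\infty t^2e^{-2t^2}\,dt,$$
so $S_Lf\in L^p$ for every $p>0$.

## 8. Proof of Theorem B

By the Macías–Segovia theorem, we may replace each $d_i$ by a metric equivalent to a small power of it. This does not change $n_i/\eta_i$. Choose the powers so that the wavelet scales on every factor are $r_k=\rho^k$, with the same $\rho$.

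We use the following facts from [AH] on each factor.

- The wavelets form an orthonormal basis of $L^2$. Those of generation $k$ have $cr_k$-separated centres $y_\psi$, and
$$|\psi(x)|\lesssim\mu(B(y_\psi,r_k))^{-1/2}\exp\big(-c(d(x,y_\psi)/r_k)^c\big).$$
- The orthogonal projection $P_k$ onto the generations less than $k$ has a real symmetric kernel with integral $1$ in each variable, and
$$|P_k(x,y)|\lesssim\mu(B(x,r_k))^{-1}\exp\big(-c(d(x,y)/r_k)^c\big).$$
The kernel is $\eta_i$-Hölder at scale $r_k$, with a bound of the same form.

Here $P_j\bar P_k=0$ for $k\ge j$, and $\tilde D_k=D_k$. So $(P_k)$ is a pointwise resolution of every order. Theorem C and Corollary 6.2 give
$$\|Sf\|_p\approx\|Nf\|_p\approx\|P^+f\|_p.$$

Let $\Psi_k$ be the set of product wavelets of generation $k\in\mathbb Z^m$. Then $D_kf=\sum_{\psi\in\Psi_k}(f,\psi)\psi$, and $(f,\psi)=(D_kf,\psi)$ for $\psi\in\Psi_k$. For $U\in A_1$, the weight $(E_kU)^{-a}$ is tempered. Schur's test, applied to both identities, gives
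$$\sum_{\psi\in\Psi_k}|(f,\psi)|^2\,(U^{-a})_{R_\psi}\approx\int|D_kf|^2(E_kU)^{-a}.$$
By (2.5) and (2.8), $\|S_{\rm wav}f\|_p\approx\|Sf\|_p$. This proves the first assertion.

A fixed multiple of $P_k(x,\cdot)$ is a test function at $x$, so $P^+f\lesssim\mathcal Gf$.

Conversely, let $\varphi$ be a test function at $x\in X_i$, with $t\approx r_j$. Put $\varphi^{(j)}=P_j\varphi$ and $\varphi^{(k+1)}=D_k\varphi$ for $k\ge j$. Then $\varphi=\sum_{k\ge j}P_k\varphi^{(k)}$. The envelope $h$ is $j$-tempered, and the kernel of $D_k$ has integral zero. Hence
$$|\varphi^{(k)}|\lesssim\rho^{\eta_i(k-j)}h\lesssim\sum_{l\le j}\rho^{\eta_i(k-l)}\frac{1_{B(x,r_l)}}{\mu_i(B(x,r_l))}.$$
On the product, with $B_l=\prod_iB(x_i,r_{l_i})$, we obtain
$$\Big|\int f\,\varphi_1\otimes\dots\otimes\varphi_m\Big|\lesssim\sum_{l\le j\le k}\prod_i\rho^{\eta_i(k_i-l_i)}\,[P_kf]_{1,B_l}.\tag{8.1}$$

Choose $\theta$ with $\max_in_i/(n_i+\eta_i)<\theta<p$. The rectangles $R\in\mathcal D_k$ that meet $B_l$ lie in $2B_l$, and satisfy $\mu(R)/\mu(B_l)\gtrsim\prod_i\rho^{n_i(k_i-l_i)}$. Since $\theta<1$, summing over them gives
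$$[P_kf]_{1,B_l}^\theta\le\sum_R\Big(\frac{\mu(R)}{\mu(B_l)}\Big)^\theta\inf_R(Nf)^\theta\lesssim\prod_i\rho^{-n_i(1-\theta)(k_i-l_i)}\,\mathcal M_{\rm str}((Nf)^\theta)(x).$$
Because $\eta_i>n_i(1/\theta-1)$, the sum in (8.1) converges, and $\mathcal Gf\lesssim(\mathcal M_{\rm str}((Nf)^\theta))^{1/\theta}$. The strong maximal theorem on $L^{p/\theta}$ gives $\|\mathcal Gf\|_p\lesssim\|Nf\|_p$. $\square$
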